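\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Total Cross Section at the LHC:\\
Model-Independent Limits on its Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error made on $\sigma_{tot}$ by assuming a constant slope and a constant $\rho$ has so far
been estimated one model at a time. I compute it for all amplitudes that satisfy an explicit
condition on their range, with Coulomb exchange included to all orders in the eikonal. Up to a
proved remainder of 0.5\%, it is the sum of a measurable correction and of one linear functional
of the real part. The part that is not measured is below 3.8~mb at 13~TeV. Some of it is
unavoidable: I construct two unitary amplitudes whose differential cross sections agree to 0.1\%
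over the fitted range, and whose total cross sections differ by 1~mb. Exact data, on the other
hand, would fix both the complex amplitude and the luminosity.
\end{abstract}

The optical theorem gives the total cross section in terms of an amplitude that is never observed.
Experiments see a modulus, at non-zero $t$, mixed with photon exchange. To go from there to
$\sigma_{tot}$, they choose a form for the $t$ dependence of the slope $B$ and of the ratio $\rho$
of the real to the imaginary part.

Before the LHC started, Cudell~\cite{C}, reporting on work with Selyugin~\cite{CS}, warned that
this choice could matter. When data simulated from a unitarised two-pomeron model were fitted with
constant $B$ and $\rho$, the result was too high by 10 to 15~mb. He concluded that a 1\%
measurement would need a study of both $B(t)$ and $\rho(t)$.

An example cannot tell how large the error may be, which property of the amplitude causes it, or
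whether better data will remove it. I answer these questions here without choosing a pomeron or a
unitarisation scheme. The mechanism is simple. A term linear in $t$ in the real part, multiplied
by the Coulomb pole, adds a constant to $d\sigma/dt$, and this constant imitates a shift of the
optical point.

\section{The standard fits}

At 13~TeV, ATLAS finds $\sigma_{tot}=104.7\pm1.1$~mb, from data that start at
$|t|=2.5\times10^{-4}$~GeV$^2$ and are fitted up to 0.2~GeV$^2$~\cite{ATLAS}. TOTEM finds
$110.6\pm3.4$~mb~\cite{TOTEM13}. The model error is assessed by repeating the fit with a few other
forms. In this way ATLAS obtains a theoretical uncertainty of about 0.1~mb, while Cudell and
Selyugin, who let the normalisation of the TOTEM data float, obtain 2~mb~\cite{CS19}. TOTEM has
compared central and peripheral phases~\cite{TOTEM8}, and Grafstr\"om and Ryskin have studied the
effect of six phases on $\rho$~\cite{GR}. Fits with separate real and imaginary slopes show
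numerically that the parameters can be poorly determined~\cite{KFK}. I know of no result that
bounds the error beyond the forms that were tried.

I use the usual framework~\cite{Cahn}: spin and radiative corrections are neglected, the proton has
a dipole form factor, and the Coulomb and hadronic eikonals add. Let $\tau=q^2=-t$. All numbers are
in powers of GeV unless mb is written (1~mb $=2.568$~GeV$^{-2}$), and $\int$ without a measure
means $\int d^2b$. The hadronic amplitude is
\begin{equation}
F(\tau)=2i\int\Gamma(b)\,J_0(qb),\qquad \sigma\equiv\sigma_{tot}=\Im F(0),
\end{equation}
and unitarity means $|\Gamma|^2\le2\Re\Gamma$. With the Coulomb eikonal $\chi$, one observes
\begin{equation}\label{T}
W\equiv16\pi\frac{d\sigma}{dt}=|T|^2,\qquad
T(\tau)=2i\int\left[1-e^{i\chi}(1-\Gamma)\right]J_0(qb).
\end{equation}
The last integral is the Fourier transform of a distribution, taken at $\tau>0$.

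The standard analysis replaces $F$ by
\begin{equation}\label{F0}
F_0=(\rho_0+i)\,\sigma_0\,e^{-B\tau/2},\qquad
90\ \text{mb}\le\sigma_0\le175\ \text{mb},\quad|\rho_0|\le0.15,\quad0<B\le26 .
\end{equation}
These intervals are assumed throughout. I write $\Gamma_0$ and $W_0$ for the corresponding profile
and cross section. I also set $c=8\pi\alpha$ and $\tau_c=c/\sigma_0$, so that
$4.08\times10^{-4}\le\tau_c\le7.94\times10^{-4}$.

The range of the true interaction is described by the moments
\[
M_k=\frac2{k!}\int|\Gamma|\left(\frac{b^2}4\right)^k .
\]
The only dynamical assumption in the error bounds will be
\begin{equation}\label{R}
M_k\le K\sigma_0\,k!\,\Lambda^k\quad(0\le k\le6),\qquad K=\tfrac32,\quad
\Lambda=13\approx\frac1{4m_\pi^2}.
\end{equation}
The right-hand sides are the moments of a Yukawa profile of two-pion range that carries one and a
half times the total cross section. For $k=0,\dots,3$ they allow $M_k/\sigma_0$ up to $1.5$,
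$19.5$, $507$ and about $19800$, whereas an exponential with $B=21$ has about $1$, $10.5$, $110$
and $1160$. Nothing is assumed about the phase of $\Gamma$. The fit (\ref{F0}) has
$M_k\le1.012\,\sigma_0\Lambda^k$.

Some condition on the range is necessary. Multiply $1-\Gamma$ by $1-h$, where
$h=\sigma_he^{-b^2/R^2}/(2\pi R^2)$ and $R$ is large. This preserves unitarity and adds
$\sigma_h+O(R^{-2})$ to $\sigma$, for any $\sigma_h>0$. Yet one integration by parts shows that
$T$ changes only by $O(1/qR)+O(R^{-2})$.

\section{The Coulomb amplitude}

Let $y=(1+\tau/m^2)^{-1}$ with $m^2=0.71$. The positive density with $\int n_NJ_0(qb)=y^N$ is
\begin{equation}\label{nN}
n_N(b)=\frac{m^2\,I_{N-2}}{4\pi(N-1)!},\qquad
I_k=\int_0^\infty d\nu\,\nu^k\,e^{-\nu-m^2b^2/4\nu}.
\end{equation}
The squared dipole form factor is $y^4$, so that $\nabla^2\chi=4\pi\alpha\,n_4$. A constant in
$\chi$ does not affect $W$, and I choose $\chi(0)=-\alpha$:
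\begin{equation}\label{chi}
\chi(b)=-\alpha+\alpha\int_0^\infty\frac{d\tau}\tau\,y^4\,[1-J_0(qb)].
\end{equation}
Put $u=\pi n_4(0)b^2=m^2b^2/12$. Gauss's law gives $0\le\chi'\le(2\alpha/b)\min(1,u)$. Since
$\ln^2u\le0.55\,u$ for $u\ge1$, it follows that
\begin{equation}\label{chib}
\chi'\le\frac{\alpha m}{\sqrt3},\qquad-\alpha\le\chi\le\alpha\max(0,\ln u),\qquad
\chi^2\le\alpha^2(1+0.55\,u).
\end{equation}
If (\ref{R}) holds with some value of $K$, the last bound and the Schwarz inequality give
\begin{equation}\label{mom}
\begin{gathered}
2\int|\Gamma|\chi^2\le2.7\,\alpha^2K\sigma_0,\qquad
2\int|\Gamma\chi|\le1.65\,\alpha K\sigma_0,\\
2\int|\Gamma\chi|\,\frac{b^2}4\le36.3\,\alpha K\sigma_0 .
\end{gathered}
\end{equation}

At large $b$, $\chi$ approaches $\chi_\infty=\alpha\ln(b^2/b_0^2)$ exponentially and from above.
From (\ref{nN}),
$\ln b_0^2=1+\int n_4\ln b^2=\ln(4/m^2)+\frac{17}6-2\gamma_E$. The transform of
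$e^{i\chi_\infty}$ is the Rutherford amplitude, and so, exactly,
\begin{equation}\label{split}
T=-\frac c\tau\left(\frac\tau{\tau_*}\right)^{-i\alpha}+A(\tau),\qquad A=H+S,
\end{equation}
where
\[
H=2i\int e^{i\chi}\,\Gamma J_0(qb),\qquad
S=2i\int\left(e^{i\chi_\infty}-e^{i\chi}\right)J_0(qb).
\]
The scale is given by $\alpha\ln\tau_*=\alpha\ln(4/b_0^2)+2\arg[(i\alpha)!]$, that is,
$\tau_*=m^2e^{-17/6+O(\alpha^2)}=0.04176$.

Write $\|f\|_k=\sup_{\tau\ge0}|f^{(k)}|/k!$. The inequality $|J_k(x)|\le(x/2)^k/k!$ gives
$|\partial_\tau^kJ_0(qb)|\le(b^2/4)^k/k!$, which bounds the derivatives of $H$. For $S$, use
$|e^{i\chi_\infty}-e^{i\chi}|\le\chi-\chi_\infty$. Then $\|S\|_k$ is at most the modulus of the
$k$th Taylor coefficient of
\[
2\int(\chi-\chi_\infty)J_0(qb)=c\,\frac{1-y^4}\tau=\frac c{m^2}\,(y+y^2+y^3+y^4).
\]
Hence
\begin{equation}\label{der}
\|H\|_k\le M_k/k!,\qquad\|S\|_k\le c\,(4/m^2)^{k+1}\le0.0045\,\sigma_0\,(5.7)^k .
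\end{equation}

\section{The extrapolation: exact data}

For neutral particles above the inelastic threshold, the cross section leaves much freedom in the
phase~\cite{BB}. For charged ones, it has long been known that the Coulomb phase gives access to
the nuclear amplitude in the forward direction~\cite{HT}. It gives in fact the whole amplitude.

\begin{theorem}
Let two profiles satisfy $\int|\Gamma_{1,2}|\,e^{\mu b}<\infty$ for some $\mu>0$, and let
${\cal L}_{1,2}>0$ be two luminosities. If the rates ${\cal L}_1W_1$ and ${\cal L}_2W_2$ agree on
an interval of $\tau>0$, then ${\cal L}_1={\cal L}_2$ and $\Gamma_1=\Gamma_2$ almost everywhere.
\end{theorem}

\begin{proof}
As $|J_0(qb)|\le e^{b|\Im q|}$, the functions $A(\tau)$ and $\bar A(\tau)=A(\tau^*)^*$ are
holomorphic in a neighbourhood of $[0,\infty)$. By (\ref{split}),
\[
\tau^2W=c^2+\tau^2A\bar A-c\tau\left[(\tau/\tau_*)^{i\alpha}A+(\tau/\tau_*)^{-i\alpha}\bar A\right].
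\]
The equality of the rates therefore extends to all $\tau>0$. Near the origin it reads
$P_0+\tau^{i\alpha}P_++\tau^{-i\alpha}P_-=0$, with $P_0$ and $P_\pm$ holomorphic in a disc.
Continuing $k$ times around the origin multiplies the three terms by $1$, $e^{-2\pi\alpha k}$ and
$e^{2\pi\alpha k}$. The equations for $k=0,1,2$ have a non-zero Vandermonde determinant, so each
term vanishes.

Now $P_0(0)=c^2({\cal L}_1-{\cal L}_2)$, so the luminosities agree. Then $P_+=0$ gives $A_1=A_2$.
Thus the integrable function $e^{i\chi}(\Gamma_1-\Gamma_2)$ has a vanishing Fourier transform.
\end{proof}

In principle, then, one needs no model for $B(t)$ or $\rho(t)$, no luminosity and no inelastic
rate. The next two sections show what is left of this at finite precision.

\section{The extrapolation: five measured points}

From now on the luminosity is known. Take five points $\tau_j$ inside the ATLAS acceptance. Let
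\[
L_0f=\sum_j\ell_jf(\tau_j),\qquad L_1f=\sum_j\frac{a_j}{\tau_j}f(\tau_j)
\]
be the value and the derivative at $\tau=0$ of the polynomial that interpolates $f$ at these
points. Explicitly, $\ell_j=\prod_{k\ne j}\tau_k/(\tau_k-\tau_j)$ and
$a_j=\ell_j(1-\tau_j\sum_k1/\tau_k)$. My choice is
\[
\begin{array}{c|rrrrr}
10^3\,\tau_j&0.5&2.5&7.5&12.5&15\\\hline
\ell_j&1.4432&-0.5625&0.1786&-0.0938&0.0345\\
a_j&-0.4907&3.2063&-3.4107&3.0469&-1.3517\\
\lambda_j=\ln(\tau_*/\tau_j)&4.425&2.816&1.717&1.206&1.024
\end{array}
\]
From the residual $R=(W-W_0)/\sigma_0^2$ of the standard fit, form the two measurable numbers
\begin{equation}
U=\frac12\sum_ja_jR(\tau_j),\qquad V=-\frac1{2\tau_c}\sum_j\ell_j\tau_jR(\tau_j).
\end{equation}
Finally, with $X=\Re F$, define
\begin{equation}\label{Delta}
\begin{split}
\Delta[F]&=2\int\Im\Gamma\left(\frac{\tau_cb^2}4+\chi\right)\\
&=\alpha\left\{\frac{8\pi}{\sigma_0}X'(0)+X(0)
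+\int_0^\infty\frac{d\tau}\tau\,y^4\,[X(\tau)-X(0)]\right\}.
\end{split}
\end{equation}
The second form follows from (\ref{chi}). Its first term is the shift of the optical point
described in the introduction. The rest is the familiar one-photon distortion of the hadronic
amplitude~\cite{Cahn}.

\begin{theorem}
Let $\Gamma$ be any unitary profile that satisfies (\ref{R}), and suppose that $|U|,|V|\le0.01$.
Then the error of the standard fit is
\begin{equation}\label{main}
\sigma-\sigma_0=\sigma_0\,(U-\rho_0V)+\Delta[F]-\Delta[F_0]+r,\qquad|r|<0.005\,\sigma_0 .
\end{equation}
\end{theorem}

\begin{proof}
All amplitudes are measured in units of $\sigma_0$, and $A_0=H_0+S$ refers to the fit. Put
\[
d=H-H_0,\qquad v=|A|^2-|A_0|^2,\qquad\eta=(\tau/\tau_*)^{i\alpha}-1,
\]
and write $d(0)=\xi+i\zeta$ and $D=|d(0)|$. Equation (\ref{split}) gives the exact relation
\begin{equation}\label{id}
\tau R=\tau v-2\tau_c\Re\,[(1+\eta)\,d\,].
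\end{equation}
I shall apply $L_0$ to it to obtain $\xi$, and $L_1$ to obtain $\zeta$.

\emph{Interpolation errors.} By (\ref{der}), $\|d\|_k\le(1.5+1.012/k!)\Lambda^k$, so that
\[
\|d\|_1\le32.7,\quad\|d\|_2\le340,\quad\|d\|_5\le5.7\times10^5,\quad\|d\|_6\le7.3\times10^6 .
\]
For $k\le5$ one also has $\|A\|_k\le1.505\,\Lambda^k$ and $\|A_0\|_k\le1.03\,\Lambda^k/k!$.
Leibniz's rule then gives $\|v\|_4\le3.46\times10^5$ and $\|v\|_5\le5.2\times10^6$.

The difference between $f$ and its interpolant is $\omega(\tau)f[\tau_1,\dots,\tau_5,\tau]$, where
$\omega=\prod_j(\tau-\tau_j)$. A divided difference of order $k$ is bounded by $\|f\|_k$. Hence
\[
|L_0f-f(0)|\le\omega_0\|f\|_5,\qquad|L_1f-f'(0)|\le\omega_1\|f\|_5+\omega_0\|f\|_6,
\]
with $\omega_0=|\omega(0)|\le1.76\times10^{-12}$ and $\omega_1=|\omega'(0)|\le4.72\times10^{-9}$.
For $f=\tau v$, one may replace $\|f\|_{k+1}$ by $\|v\|_k$, because
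$(\tau v)[0,x_0,\dots,x_k]=v[x_0,\dots,x_k]$. This gives
\begin{align*}
|L_0(\tau v)|&\le6.1\times10^{-7},&|L_1(\tau v)-v(0)|&\le1.65\times10^{-3},\\
|L_0d-d(0)|&\le1.1\times10^{-6},&|L_1d-d'(0)|&\le0.003 .
\end{align*}

\emph{The Coulomb phase.} At the five points, $|\eta|\le\alpha\lambda_j$ and
$|\eta+i\alpha\lambda_j|\le\alpha^2\lambda_j^2/2$. The table gives
\begin{gather*}
\sum|\ell_j|\lambda_j\le8.43,\qquad\sum|\ell_j|\tau_j\lambda_j\le0.0114,\qquad
\sum|a_j|\tau_j\lambda_j\le0.1343,\\
\Big|\sum a_j\lambda_j\Big|\le3.294,\qquad\sum|a_j|\lambda_j^2\le51,\\
\Big|\sum a_j\lambda_j/\tau_j\Big|\le1311,\qquad\sum|a_j|\lambda_j^2/\tau_j\le31200 .
\end{gather*}
Thus $|L_0\eta|\le0.062$, $|L_1\eta|\le10.4$ and $|L_1(\tau\eta)|\le0.0254$. Expand $d$ about the
origin, to order zero in $L_0$ and to order one in $L_1$, and bound the Taylor remainders by
$\tau\|d\|_1$ and $\tau^2\|d\|_2$. The result is
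\[
|L_0(\eta d)|\le0.062\,D+0.00273,\qquad|L_1(\eta d)|\le10.4\,D+0.831+0.334 .
\]

\emph{The real part.} Applying $L_0$ to (\ref{id}) and dividing by $2\tau_c$ now gives
\begin{equation}\label{xi}
|\xi-V|\le0.0035+0.062\,D .
\end{equation}

\emph{The imaginary part.} By (\ref{mom}), used with $K=1.5$ and with $K=1.012$, $d'(0)$ differs
from $F'(0)-F_0'(0)$ by at most $0.666$. Let $\Delta_1=\tau_c\Re[F'(0)-F_0'(0)]$, for which
\begin{equation}\label{D1}
|\Delta_1|\le\tau_c\,(19.5+1.95)\le0.0171 .
\end{equation}
Applying $L_1$ to (\ref{id}) gives
\[
\left|\tfrac12v(0)-U-\Delta_1\right|\le0.00083+\tau_c\,(1.834+10.4\,D)\le0.0023+0.0083\,D .
\]
To evaluate $v(0)$, note first that
\begin{equation}\label{dist}
\left|\Im H(0)-\sigma+2\int\chi\Im\Gamma\right|\le\int|\Gamma|\chi^2 .
\end{equation}
Write $A_0(0)=\rho_0+\kappa_1+i(1+\kappa_2)$. From (\ref{mom}), (\ref{der}) and (\ref{dist}),
$|\kappa_1|\le0.0167$ and $|\kappa_2|\le0.0064$. Since
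\[
\tfrac12v(0)=(\rho_0+\kappa_1)\,\xi+(1+\kappa_2)\,\zeta+\tfrac12D^2,
\]
one can eliminate $\xi$ with (\ref{xi}) and find
\begin{equation}\label{zeta}
\left|\zeta+\tfrac12D^2-(U-\rho_0V)-\Delta_1\right|\le0.0031+0.0251\,D .
\end{equation}

\emph{The size of $D$.} Equations (\ref{xi}), (\ref{D1}) and (\ref{zeta}) imply
\[
|\xi|\le0.0135+0.062\,D,\qquad\left|\zeta+\tfrac12D^2\right|\le0.0317+0.0251\,D .
\]
The triangle inequality in the plane gives $D\le0.0345+0.067\,D+D^2/2$, so that either $D<0.038$
or $D>1.8$. In the second case $\zeta<-1.5$. This is impossible, because unitarity gives
$\sigma\ge0$, and hence $\zeta\ge-0.0181-1.012$ by (\ref{mom}). Thus $D<0.038$.

Finally, apply (\ref{dist}) to $\Gamma$ and to $\Gamma_0$. It shows that $\sigma-\sigma_0$ equals
$\zeta+2\int\chi\Im(\Gamma-\Gamma_0)$ to within $0.00019$. Together with (\ref{zeta}), this is
(\ref{main}), with
\[
|r|\le0.0031+0.0251\,D+\tfrac12D^2+0.00019<0.005 .\qedhere
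\]
\end{proof}

The imaginary part of $F$ does not appear in $\Delta$. So, once the measured correction is made,
its shape affects the result only through $r$.

The constants above are worst cases. To see their order, treat $\alpha$ as a small parameter, scale
the $\tau_j$ with $\alpha$, and take $U=V=0$. The same steps then give $D=O(\alpha)$ and
$r=O(\alpha^2\ln\alpha^{-1})$. Hence $\Delta$ is the complete error at first order in $\alpha$.

\section{Two amplitudes with the same cross section}

One may hope to find $\Delta$ by fitting more points with more parameters. The following example
shows that this cannot work in general.

Replacing a complex zero of an amplitude by its conjugate preserves the modulus. This is Gersten's
ambiguity~\cite{Gersten}, which for neutral particles also preserves $\sigma_{tot}$. I apply it
instead to the full amplitude, Coulomb pole included.

\begin{theorem}
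There are two unitary, exponentially decreasing profiles $\Gamma_\pm$, which satisfy (\ref{R}) for
every $\sigma_0\ge104$~mb, such that
\[
\left|\frac{W_+}{W_-}-1\right|<10^{-3}\quad\text{for}\quad2.5\times10^{-4}\le\tau\le0.2,
\qquad\text{and}\qquad\sigma_+-\sigma_->1\ \text{mb}.
\]
Up to corrections of order $\alpha$, both have $\sigma=105.1$~mb, $\rho(0)=0.1$ and $B(0)=21.1$.
\end{theorem}

\begin{proof}
Start from $\Gamma_b=\frac12(1-0.1\,i)\,\sigma_b\,n_7$ with $\sigma_b=270$. Its hadronic amplitude
is $F_b=(0.1+i)\,\sigma_b\,y^7$, and I call its full amplitude $T_b$. With $z_\pm=0.7\pm4i$, define
\begin{equation}\label{pair}
\begin{split}
\Gamma_\pm&=e^{-i\chi}(1+z_\pm\nabla^2)\left(e^{i\chi}\Gamma_b\right)-iz_\pm\nabla^2\chi\\
&=(1+z_\pm\nabla^2)\Gamma_b
+z_\pm\left[2i\chi'\Gamma_b'+(i\nabla^2\chi-\chi'^2)\Gamma_b-i\nabla^2\chi\right].
\end{split}
\end{equation}
Then $F_\pm=(1-z_\pm\tau)F_b+O(\alpha)$, which gives the quoted forward parameters.

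\emph{Total cross sections.} Integrating (\ref{pair}) by parts gives
\[
F_\pm(0)=F_b(0)+z_\pm\left[c+c\int n_4\Gamma_b-2i\int\chi'^2\Gamma_b\right].
\]
By Parseval's formula, $\int n_4n_7=m^2/40\pi$. Therefore
\begin{equation}\label{diff}
\sigma_+-\sigma_-=8\alpha\left(8\pi+\frac{\sigma_bm^2}{10}\right)+16\int\chi'^2\Im\Gamma_b .
\end{equation}
The first term is $2.586$, and by (\ref{chib}) the second is below $0.003$ in modulus. The sum
exceeds $2.568=1$~mb.

\emph{Unitarity.} Integration by parts in (\ref{nN}) gives
$I_{k+1}=(k+1)I_k+\frac14m^2b^2I_{k-1}$. Hence $n_6\le\frac65n_7$ and $n_4\le2n_7$. Together with
$I_4^2\le I_3I_5$, it also gives $|n_7'|\le m\,n_7$. Put $x=1-n_6/n_7$, which lies in
$[-\frac15,1)$. H\"older's inequality $I_5^3\le I_4^2I_7\le7!\,I_4^2$ yields
\[
g\equiv\tfrac12\sigma_bn_7\le1.272\,\min\left\{1,\tfrac76(1-x)^2\right\}.
\]
Since $\nabla^2n_7=m^2x\,n_7$, equation (\ref{pair}) reads $\Gamma_\pm=\Gamma_b\,(w+\delta w)$, with
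\[
w=1+(0.497\pm2.84\,i)\,x,\qquad
|\delta w|\le\alpha|z_\pm|\left[\frac{2m^2}{\sqrt3}+(1+\alpha)\frac{m^2}3
+\frac{16\pi}{\sigma_b}\right]\le0.037 .
\]
It is therefore enough to check that
\[
1.01\,g\,(|w|+0.037)^2\le2\,(\Re w-0.1\,|\Im w|-0.038).
\]
For $x\le0$ one has $|w|\le1.065$. The left side is then below $1.57$ and the right side is above
$1.61$. For $x\ge0$,
\[
(1-x)^2|w|^2\le1-x+8.32\,x^2(1-x)^2\le\min\{1+0.233\,x,\ 1.52-x\}\le1.1 .
\]
The left side is then below $1.78$ and the right side is above $1.92$.

\emph{Range.} The function $|w|$ is convex in $x$, so it lies below its chord on $[-\frac15,1]$.
This gives
\[
2|\Gamma_\pm|\le\sigma_b\,(1.47+1.80\,x)\,n_7=\sigma_b\,(3.27\,n_7-1.80\,n_6),
\]
which decreases exponentially. Now
$\frac1{k!}\int n_N(b^2/4)^k=N(N+1)\cdots(N+k-1)/m^{2k}$. Thus $M_0\le1.47\,\sigma_b$ and
$M_1\le17.1\,\sigma_b$. Dropping the $n_6$ term gives $M_2\le364\,\sigma_b$, and each further step
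multiplies this bound by $(7+k)/m^2<(k+1)\Lambda$. Hence $M_k\le1.47\,\sigma_b\,k!\Lambda^k$ for all
$k$, which implies (\ref{R}).

\emph{Differential cross sections.} The definition (\ref{pair}) is equivalent to
\[
1-e^{i\chi}(1-\Gamma_\pm)=(1+z_\pm\nabla^2)\left[1-e^{i\chi}(1-\Gamma_b)\right]
-z_\pm\chi'^2e^{i\chi}.
\]
Its transform is $T_\pm=(1-z_\pm\tau)\,T_b-iz_\pm E$, where $E=2\int\chi'^2e^{i\chi}J_0(qb)$. As
$z_-=z_+^*$, one has exactly
\begin{equation}\label{WW}
W_+-W_-=16\,\Re\,(E\,T_b^*),
\end{equation}
and $E$ is of order $\alpha^2$.

To bound $E$, use $\chi'^2\le(2\alpha/b)^2\min(1,u^2)$, together with $|J_0|\le1$ for $u\le1$ and
$|J_0(qb)|\le\min\{1,(2/\pi qb)^{1/2}\}$ for $u\ge1$. Put $\tau_a=m^2/3\pi^2\approx0.024$ and
$\beta=\frac12\ln(\tau_a/\tau)$. Then
\[
|E|\le16\pi\alpha^2\,\Omega,\qquad
\Omega=\begin{cases}\frac94+\beta&(\tau\le\tau_a),\\[2pt]
\frac14+2(\tau_a/\tau)^{1/4}&(\tau\ge\tau_a).\end{cases}
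\]
If a factor $\max(0,\ln u)$ is inserted in the same integral, $\Omega$ is replaced by
$\beta^2+4\beta+8$ or by $8(\tau_a/\tau)^{1/4}$. Both are below $5\Omega$, because $\beta<2.3$. So
(\ref{chib}) gives $|\Im E|\le6\alpha\cdot16\pi\alpha^2\Omega$.

Next, (\ref{mom})--(\ref{der}) give
\[
\Im T_b\ge\sigma_b\,(y^7-0.017)-\frac{c\,\alpha}\tau\max\left(0,\ln\frac{\tau_*}\tau\right).
\]
On the three intervals $[2.5\times10^{-4},\tau_a]$, $[\tau_a,0.1]$ and $[0.1,0.2]$, the ratio
$\Omega\sigma_b/\Im T_b$ is thus at most $4.54/0.67$, $2.25/0.38$ and $1.65/0.158$. All three are
below $10.5$. Finally, use $|1-z_\pm\tau|^2\ge0.97$ and $2|\Re T_b|\Im T_b\le|T_b|^2$ in (\ref{WW}):
\[
\frac{|W_+-W_-|}{|(1-z_-\tau)T_b|^2}\le
\frac{256\pi\alpha^2\left(\frac12+6\alpha\right)\Omega}{0.97\,\Im T_b}<9.4\times10^{-4}.
\]
The same bounds give $|z_-E|<5\times10^{-4}\,|(1-z_-\tau)T_b|$. Replacing the denominator by $W_-$
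therefore leaves the ratio below $10^{-3}$.
\end{proof}

This example also checks Theorem~2 independently. At lowest order,
$\Re(F_+-F_-)=8\sigma_b\tau y^7$. Inserted in (\ref{Delta}) with $\sigma_0=\sigma_b$, this gives
exactly the first term of (\ref{diff}). Note that the two amplitudes have the forward parameters of
the LHC, but they are not fits to its data.

\section{The error on $\sigma_{tot}$}

Theorem~2 suggests replacing the fitted value by
\[
\hat\sigma=\sigma_0\,(1+U-\rho_0V).
\]
The error of $\hat\sigma$ can be bounded with no information on the phase.

\begin{corollary}
Under the assumptions of Theorem~2, whatever the $t$ dependence of $B$ and $\rho$,
\begin{equation}\label{cor}
|\sigma-\hat\sigma|\le1.54\ \text{mb}+0.021\,\sigma_0 .
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{D1}), the $b^2$ terms of $\Delta[F]-\Delta[F_0]$ contribute at most $21.45\,c<1.54$~mb. By
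(\ref{mom}), the $\chi$ terms contribute at most $0.0181\,\sigma_0$ for $F$ and $0.0019\,\sigma_0$
for $F_0$. So (\ref{main}) already gives $\sigma>0.94\,\sigma_0$. The Schwarz inequality then yields
\[
2\int\frac{(\Im\Gamma)^2}{|\Gamma|}=M_0-2\int\frac{(\Re\Gamma)^2}{|\Gamma|}
\le M_0-\frac{\sigma^2}{M_0}\le0.911\,\sigma_0 .
\]
Using it once more, with the first bound in (\ref{mom}), gives
$|2\int\chi\Im\Gamma|\le0.0141\,\sigma_0$. Adding the $F_0$ term and $r$ gives (\ref{cor}).
\end{proof}

For $\sigma_0=104.7$~mb the bound is below 3.8~mb, which is less than the 5.9~mb between the
central values of ATLAS and TOTEM. For $\sigma_0=160$~mb, as in the scenario of~\cite{C}, it is
4.9~mb. At known luminosity, and for an amplitude that obeys (\ref{R}), a fit (\ref{F0}) can
therefore be wrong by 10~mb only if $|U|$ or $|V|$ exceeds 1\%. Such an error shows in the
residuals.

A little knowledge of the real part is enough to reach 1\%. Take $\sigma_0=104.7$~mb and $B=21.1$,
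and suppose that $|\Re(F-F_0)|\le p\,\sigma_0\tau e^{-B\tau/2}$, so that $p$ limits the drift of
$\rho$ per GeV$^2$. Equation (\ref{Delta}) and the bound
$\int_0^\infty d\tau\,y^4e^{-B\tau/2}\le(B/2+3/m^2)^{-1}$ give
\begin{equation}
|\sigma-\hat\sigma|\le(0.124\,p+0.53)\ \text{mb}.
\end{equation}
This is below 1\% for $p\le4$~GeV$^{-2}$, with no further assumption on the imaginary part. An
additional term $\delta\rho\,\sigma_0e^{-B\tau/2}$ in the real part adds at most
$0.023\,|\delta\rho|\,\sigma_0$. For comparison, let $\rho$ fall linearly from 0.1 to a Martin
zero~\cite{Martin} at 0.15~GeV$^2$. Then $p\approx0.7$ and $\Delta$ changes by about 0.08~mb, which
is the size of the model error quoted by ATLAS.

The experimental errors must be added, and they enter through $U$ and $V$. At 104.7~mb, errors
$\epsilon\,(1+\tau_c^2/\tau_j^2)$ on the $R(\tau_j)$ change $U$ by at most $6.4\,\epsilon$, or by
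$3.0\,\epsilon$ in quadrature. They change $V$ by at most $4.9\,\epsilon$. I have not evaluated $U$
and $V$ on the published data.

The luminosity-independent method divides the extrapolated forward rate by the total rate
${\cal L}\sigma$. If it uses the same extrapolation and the same $\rho_0$, it returns
$\sigma_0^2/\sigma$, so its relative error is twice as large to first order. The numbers given here
do not apply to data that stop above the interference region.

\section{Conclusion}

Within the additive eikonal, elastic data at one energy determine $\sigma_{tot}$ to the following
extent:
\begin{itemize}
\item Exact data on any interval of $t$ fix the luminosity and the complex amplitude, for every
exponentially decreasing profile.
\item Data of finite precision at non-zero $t$ give no upper limit unless the range is restricted.
\item With the range condition (\ref{R}), the error of the standard fit is given by (\ref{main}) to
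within 0.5\%. The part that is not measured is below 3.8~mb at 13~TeV, and below 1\% if $\rho$
drifts by less than 4 per GeV$^2$.
\item No analysis of data accurate to 0.1\% on $2.5\times10^{-4}\le|t|\le0.2$~GeV$^2$ can guarantee
$\pm0.5$~mb for all unitary amplitudes of that range.
\end{itemize}

Of the two studies called for in~\cite{C}, that of $B(t)$ can thus be replaced by a five-point
correction. That of $\rho(t)$ reduces to the single number $\Delta$. In practice this number has to
come from other information, such as dispersion relations in the energy or a direct count of the
inelastic rate.

\end{document}
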